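\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,slashed,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sk}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{Polarization Classes on Cauchy Surfaces\\ from one Resolvent Estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In external field QED, the Fock spaces between which the Dirac evolution can be
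implemented are described by classes of polarizations. Deckert and Merkl proved
that two smooth, compactly supported four-vector potentials give the same class
on a space-like Cauchy surface if and only if their tangential components agree
on it. We give a short and elementary proof. We foliate space-time by the time
translates of the surface. In temporal gauge, the Dirac Hamiltonian of this
foliation has a spectral gap, and its free resolvent is an explicit kernel of
Yukawa type. A single Hilbert-Schmidt estimate for the resolvent then yields
both implications. We also recover the Lorentz and gauge covariance of the
classes and the explicit representative of Deckert and Merkl, including its
charge.
\end{abstract}

\section{Introduction and Setup}

We study the Dirac sea in a prescribed electromagnetic field. The underlying
one-particle dynamics is given by
\begin{equation}\label{eq:dirac}
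 (i\slashed\partial-\slashed A)\psi=m\psi,
 \qquad m>0,\qquad A\in C_c^\infty(\R^4,\R^4).
\end{equation}
By the results of Shale and Stinespring \cite{SS} and Ruijsenaars \cite{Ru},
the spatial components of $A$ prevent a lift of this dynamics to one fixed Fock
space. Fierz and Scharf \cite{FS} therefore let the Fock space move with the
field. Constructions for equal-time hyperplanes were given in
\cite{LM,Mi,DDMS}. Deckert and Merkl \cite{DM} treated general Cauchy surfaces
and determined what the admissible Fock spaces depend on. Our purpose is to
simplify the proof of their result.

Let $\cH_\Sigma$ be the one-particle Hilbert space of a Cauchy surface
$\Sigma$, let $\cH^-_\Sigma$ be its free negative energy subspace, and let
$U^A_{\Sigma'\Sigma}:\cH_\Sigma\to\cH_{\Sigma'}$ be the evolution defined by
\eqref{eq:dirac}. These objects are recalled in Section~\ref{sec:notation}.

\begin{definition}[Polarizations]
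A \emph{polarization} is a closed subspace $V\subset\cH_\Sigma$ of infinite
dimension and codimension. Its orthogonal projector is denoted by $P^V$. We
write $V\approx W$ if $P^V-P^W$ belongs to the Hilbert-Schmidt class $I_2$. We
write $V\approx_0W$ if, in addition, the \emph{relative charge}, i.e., the
Fredholm index of $P^W:V\to W$, is zero.
\end{definition}

\begin{definition}[Physical Polarization Classes]
Take a Cauchy surface $\Sigma_\inn$ that has $\supp A$ strictly in its future,
and set
\begin{equation}\label{eq:class}
 \cV_\Sigma(A):=U^A_{\Sigma\Sigma_\inn}\cH^-_{\Sigma_\inn},
 \qquad
 \cC_\Sigma(A):=[\cV_\Sigma(A)]_\approx .
\end{equation}
\end{definition}

The potential vanishes between any two such initial surfaces, so the evolution
from one to the other is free. Hence \eqref{eq:class} does not depend on
$\Sigma_\inn$. The classes matter because of the Shale-Stinespring criterion:
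for $V\in\cC_\Sigma(A)$, the operator $U^A_{\Sigma'\Sigma}$ lifts to a unitary
map between the Fock spaces built on $V$ and $W$ exactly when
$W\in\cC_{\Sigma'}(A)$.

\subsection{Main Results}

The central statement is Theorem~1.5 of \cite{DM}.

\begin{theorem}[Identification of Polarization Classes]\label{thm:main}
For every Cauchy surface $\Sigma$ and all
$A,\widetilde A\in C_c^\infty(\R^4,\R^4)$,
\[
 \cC_\Sigma(A)=\cC_\Sigma(\widetilde A)
 \qquad\Longleftrightarrow\qquad
 A|_{T\Sigma}=\widetilde A|_{T\Sigma}.
\]
Here $A|_{T\Sigma}$ is the restriction of the one-form $A_\mu\,dx^\mu$ to the
tangent spaces of $\Sigma$.
\end{theorem}

The remaining main results of \cite{DM}, namely Theorems~1.6 and~1.7 and
Remark~1.8 there, follow with little extra work.

\begin{theorem}[Lorentz and Gauge Transforms]\label{thm:cov}
Let $V$ be a polarization of $\cH_\Sigma$.
\begin{enumerate}[(i)]
\item Let $\Lambda$ be a proper orthochronous Lorentz transformation with spinor
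matrix $S$, and put $(L\psi)(x)=S\psi(\Lambda^{-1}x)$. Then $V\in\cC_\Sigma(A)$
if and only if $LV\in\cC_{\Lambda\Sigma}(\Lambda A(\Lambda^{-1}\cdot))$.
\item Let $\Omega\in C_c^\infty(\R^4,\R)$. Then $V\in\cC_\Sigma(A)$ if and only
if $e^{-i\Omega}V\in\cC_\Sigma(A+\partial\Omega)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Explicit Representative]\label{thm:rep}
The operator $Q^A_\Sigma$ of \cite{DM}, recalled in
Definition~\ref{def:Q}, is compact and skew-adjoint, and
$e^{Q^A_\Sigma}\cH^-_\Sigma\approx_0\cV_\Sigma(A)$. In particular,
$\cC_\Sigma(A)=[e^{Q^A_\Sigma}\cH^-_\Sigma]_\approx$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} for curved surfaces that we
know is the original one. It guesses an approximate projector, regularizes its
Bessel function kernel, and differentiates it along a general family of
surfaces. The most singular term is cancelled by a second guessed kernel, and a
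long list of remainders is estimated. We instead use an exact spectral
projector and only the time translates of $\Sigma$. The Hilbert space then stays
fixed, no kernel has to be regularized, and the correction term comes from a
one-line commutator identity. No lemma of \cite{DM} is used.

The individual tools are known. Taking the negative spectral subspace of the
instantaneous Hamiltonian as polarization is the Furry picture, treated for
hyperplanes in \cite{FS}. The hyperplane case of Theorem~\ref{thm:main} is in
\cite{DDMS}, and the obstruction caused by a static vector potential goes back
to \cite{KS,NS}. Our correction term is the first step of the usual adiabatic
expansion \cite{ASY,Ne93}. Related corrections, constructed with
pseudodifferential calculus, appear in \cite{LM,Ho,GS}, and the operator
$S^A_\Sigma$ plays this role in \cite{DM}. The exponential conjugation in
Lemma~\ref{lem:kernel} is that of Combes and Thomas \cite{CT}.
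Lemma~\ref{lem:HS} is a linearized form of gauge covariant perturbation theory
\cite{Ne02}; it corresponds to the local gauge phases of \cite{DM}. The final
divergent integral in the proof of Theorem~\ref{thm:static} and the algebra in
the proof of Theorem~\ref{thm:rep} are essentially those of \cite{DM}. Our
contribution is the reduction of the curved problem to one estimate to which
these tools apply directly.

\subsection{Outlook}

Like \cite{DM}, we leave open the phase of the lifted evolution, on which the
charge current depends. The infinitesimal statement for general families of
surfaces in \cite[Theorem~2.8]{DM}, which is the technical route to the main
results there, is neither needed nor reproved here. Formula
\eqref{eq:evolution} below is its counterpart for time translates. It may be a
convenient starting point for a study of the phase.

\subsection{Definitions, Notation, and previous Results}\label{sec:notation}

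The metric is $\operatorname{diag}(1,-1,-1,-1)$. The matrices $\beta=\gamma^0$
and $\alpha^j=\gamma^0\gamma^j$, $j=1,2,3$, are Hermitian, anticommute pairwise,
and square to one. As in \cite{DM}, a Cauchy surface is a graph
\[
 \Sigma=\{(\tau(\bx),\bx)\mid\bx\in\R^3\},
 \qquad \tau\in C^\infty(\R^3,\R),\qquad v:=\sup|\nabla\tau|<1 .
\]
In the coordinate $\bx$, the space $\cH_\Sigma$ is $L^2(\R^3,\CC^4)$ with the
scalar product
\begin{equation}\label{eq:scalar}
 \sk{f,g}=\int_\Sigma\overline f\,i_\gamma(d^4x)\,g=\int_{\R^3}f^*Mg\,d^3\bx,
 \qquad M:=1-\alpha\cdot\nabla\tau .
\end{equation}
Since $1-v\le M\le2$, its norm is equivalent to the usual one. The only input
about the dynamics is the well-posedness of the Cauchy problem.

\begin{theorem}[{\cite[Theorems 2.21 and 2.23]{DM14}}]\label{thm:ivp}
Each $f\in C_c^\infty(\Sigma,\CC^4)$ is the restriction of a unique smooth
solution $\psi$ of \eqref{eq:dirac}. This solution is supported in the union of
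the causal future and the causal past of $\supp f$. The maps
$f\mapsto\psi|_{\Sigma'}$ extend to unitary operators
$U^A_{\Sigma'\Sigma}:\cH_\Sigma\to\cH_{\Sigma'}$.
\end{theorem}

On the hyperplane $E=\{x^0=0\}$, the subspace $\cH^-_E$ is the negative spectral
subspace of $D_0=-i\alpha\cdot\nabla+m\beta$. In general,
$\cH^-_\Sigma:=U^0_{\Sigma E}\cH^-_E$, with orthogonal projector $P^-_\Sigma$.
Recall that $D_0$ is self-adjoint on the Sobolev space
$H^1=\{f\in L^2\mid D_0f\in L^2\}$; see \cite{Th}.

\paragraph{General Notation.}
Integral kernels refer to Lebesgue measure. For $\bx,\by\in\R^3$ and
$\eta\in\R$ we abbreviate
\[
 \bz=\bx-\by,\qquad r=|\bz|,\qquad \kappa=\sqrt{m^2+\eta^2},\qquad c=(1-v)/2 .
\]
Integrals over $\eta$ run over $\R$. Positive constants $C$ may change from line
to line and never depend on $\bx,\by,\eta$. The operator norm is $\|\cdot\|$ and
the norm of the Schatten class $I_q$ is $\|\cdot\|_q$. An integral operator lies
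in $I_2$ if and only if its kernel is square integrable. We also use
$I_4I_4\subset I_2$ and $\|\int Y(s)\,ds\|_q\le\int\|Y(s)\|_q\,ds$ for weak
integrals.

For the statements on charge only, we need the following. Among projectors with
compact differences, the relative charge is additive, and it vanishes for
projectors at norm distance less than one \cite{ASS}. It therefore vanishes for
the endpoints of a norm-continuous path of such projectors.

\section{Proofs}

The idea is to compare $\cV_\Sigma(A)$ with the negative spectral subspace of a
Hamiltonian that contains only $A|_{T\Sigma}$. We show that the two subspaces
are equivalent, and that different tangential components give inequivalent
spectral subspaces. Both facts follow from Lemma~\ref{lem:HS}.

\paragraph{Section Overview.}
Section~\ref{sec:operators} introduces the operators and states their
properties. Section~\ref{sec:mainproofs} deduces the main results. The
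properties are proved in Sections~\ref{sec:static} and~\ref{sec:dynamic}.

\subsection{The Operators $H_a$ and $P_a$}\label{sec:operators}

Fix $\Sigma$ and put $\Sigma_t:=\Sigma+(t,\mathbf 0)$. All these surfaces have
the same weight $M$, so the coordinate $\bx$ identifies every $\cH_{\Sigma_t}$
with $\cH:=\cH_\Sigma$. For $a\in\cA:=C_c^\infty(\R^3,\R^3)$ define, on the
domain $H^1$,
\begin{equation}\label{eq:H}
 D_a:=D_0+\alpha\cdot a,\qquad
 H_a:=M^{-1}D_a=H_0+B_a,\qquad B_a:=M^{-1}\alpha\cdot a .
\end{equation}
A four-vector potential $A$ determines the functions
\begin{equation}\label{eq:pullback}
 \varphi(t)(\bx):=A_0,\qquad a^A_j(t)(\bx):=A_j+A_0\,\partial_j\tau(\bx),
\end{equation}
where $A$ is evaluated at $(t+\tau(\bx),\bx)$. The vectors
$e_j+(\partial_j\tau)e_0$ span the tangent spaces of $\Sigma$. Thus
$a^A_\Sigma:=a^A(0)\in\cA$ lists the components of $A|_{T\Sigma}$.

\begin{lemma}\label{lem:H}
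\begin{enumerate}[(i)]
\item $H_a$ is self-adjoint in $\cH$ and has no spectrum in $(-m/2,m/2)$. For
$\omega\in C_c^\infty(\R^3,\R)$ one has
$H_{a+\nabla\omega}=e^{-i\omega}H_ae^{i\omega}$.
\item In terms of $\psi_t(\bx):=\psi(t+\tau(\bx),\bx)$, equation
\eqref{eq:dirac} reads
$i\partial_t\psi_t=\big(H_{a^A(t)}+\varphi(t)\big)\psi_t$.
\item For every $t$, the negative spectral subspace of $H_0$ is
$\cH^-_{\Sigma_t}$.
\end{enumerate}
\end{lemma}

We can now define
\[
 P_a:=1_{(-\infty,0)}(H_a),\qquad R_a=R_a(\eta):=(H_a-i\eta)^{-1}.
\]
The gap gives $\|R_a\|\le2/\kappa$. Since
$\int_{-N}^N(h-i\eta)^{-1}d\eta=2\arctan(N/h)$ for real $h\ne0$, the spectral
theorem gives the strong limit
\begin{equation}\label{eq:P}
 P_a=\frac12-\frac1{2\pi}\lim_{N\to\infty}\int_{-N}^NR_a(\eta)\,d\eta .
\end{equation}

\begin{lemma}\label{lem:kernel}
The operator $R_0(\eta)$ has the integral kernel
\begin{equation}\label{eq:rho}
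 \rho_\eta(\bx,\by)=
 \frac{e^{\eta(\tau(\bx)-\tau(\by))-\kappa r}}{4\pi r}
 \left[i\Big(\kappa+\frac1r\Big)\frac{\alpha\cdot\bz}{r}+m\beta+i\eta\right]M(\by).
\end{equation}
Off the diagonal, $P_0=P^-_\Sigma$ has the kernel
$p:=-\frac1{2\pi}\int\rho_\eta\,d\eta$. With $C=C(v)$,
\begin{equation}\label{eq:bounds}
 \|\rho_\eta\|\le C\,\frac{e^{-c\kappa r}}{r^2},\qquad
 \int\|\rho_\eta\|\,d\eta\le C\,\frac{e^{-cmr/2}}{r^3},\qquad
 \|p\|\ge\frac{e^{-2mr}}{Cr^3}.
\end{equation}
\end{lemma}

The next lemma is the estimate announced in the title.

\begin{lemma}\label{lem:HS}
Let $a,b,w\in\cA$, and let $K_w=K_w(\eta)$ be the operator with kernel
$i\,(w(\by)\cdot\bz)\,\rho_\eta(\bx,\by)$. Then
\[
 \|R_aB_wR_b\|_2\le C\kappa^{-1/2},\qquad
 \|R_aB_wR_b-K_w\|_2\le C\kappa^{-3/2}.
\]
The constant depends only on $m$, $v$, and upper bounds for $\|a\|_\infty$,
$\|b\|_\infty$, $\|w\|_{C^1}$ and the volume of $\supp w$.
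\end{lemma}

It has a static and a dynamical consequence. Let $\Delta_w$ be the operator with
kernel $-i\,(w(\by)\cdot\bz)\,p(\bx,\by)$. By \eqref{eq:bounds} this kernel is
dominated by an integrable function of $\bz$, so $\Delta_w$ is bounded.

\begin{theorem}\label{thm:static}
Let $a,b\in\cA$.
\begin{enumerate}[(i)]
\item $P_a-P_b-\Delta_{a-b}\in I_2$.
\item $P_a-P_b\in I_2$ if and only if $a=b$.
\item $P_a-P_b\in I_4$, and $\|P_a-P_b\|\le C(m,v)\|a-b\|_\infty$.
\end{enumerate}
\end{theorem}

By (iii), $P_a-P_0$ is compact, so $P_a\cH$ is a polarization.

\begin{theorem}\label{thm:dynamic}
For $a=a^A_\Sigma$ one has $\cV_\Sigma(A)\approx_0P_a\cH$.
\end{theorem}

\subsection{Proofs of Main Results}\label{sec:mainproofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=a^A_\Sigma$ and $\widetilde a=a^{\widetilde A}_\Sigma$. By
Theorem~\ref{thm:dynamic}, the two classes coincide if and only if
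$P_a-P_{\widetilde a}\in I_2$. By Theorem~\ref{thm:static}(ii), this holds if
and only if $a=\widetilde a$, that is, $A|_{T\Sigma}=\widetilde A|_{T\Sigma}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:dynamic} gives $\cV_{\Sigma'}(A)\approx_0\cH^-_{\Sigma'}$ for
every Cauchy surface $\Sigma'$ disjoint from $\supp A$. Any such surface can
therefore replace $\Sigma_\inn$ in the definition of $\cC_\Sigma(A)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
The map $L:\cH_\Sigma\to\cH_{\Lambda\Sigma}$ is unitary, and $L$ sends solutions
for $A$ to solutions for $A'=\Lambda A(\Lambda^{-1}\cdot)$; see
\cite[Section~2.3]{DM14}. It preserves free negative energy solutions, because
$\Lambda$ preserves the lower mass shell. Moreover, $\supp A'$ lies in the
future of $\Lambda\Sigma_\inn$. Hence
$L\cV_\Sigma(A)=\cV_{\Lambda\Sigma}(A')$.

Likewise, $e^{-i\Omega}$ sends solutions for $A$ to solutions for
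$A+\partial\Omega$. Choosing $\Sigma_\inn$ in the past of $\supp\Omega$ as well,
we get $e^{-i\Omega}\cV_\Sigma(A)=\cV_\Sigma(A+\partial\Omega)$. Both claims
follow, since unitary maps respect $\approx$.
\end{proof}

\begin{definition}[\cite{DM}]\label{def:Q}
For $x=(\tau(\bx),\bx)$ and $y=(\tau(\by),\by)$ let
\[
 \lambda^A(\bx,\by):=\tfrac12\big(A_\mu(x)+A_\mu(y)\big)(x^\mu-y^\mu).
\]
Let $P^A_\Sigma$ be the sum of $P^-_\Sigma$ and the integral operator with
kernel $(e^{-i\lambda^A}-1)\,p$. Set $Q^A_\Sigma:=[P^A_\Sigma,P^-_\Sigma]$.
\end{definition}

In \cite{DM} the off-diagonal kernel $p(\bx,\by)\,d^3\by$ of $P^-_\Sigma$ is
written $p^-(y-x)\,i_\gamma(d^4y)$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Write $a=a^A_\Sigma$ and $Q=Q^A_\Sigma$, and let $\equiv$ denote equality modulo
$I_2$. By Taylor's formula there is a compact set $G\subset\R^3$ with
\[
 \big|e^{-i\lambda^A(\bx,\by)}-1+i\,a(\by)\cdot\bz\big|
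 \le Cr^2\big(1_G(\bx)+1_G(\by)\big).
\]
By \eqref{eq:bounds}, the product of the right-hand side with $\|p\|$ is square
integrable. Hence $P^A_\Sigma$ is bounded, and
$P^A_\Sigma\equiv P_0+\Delta_a\equiv P_a$ by Theorem~\ref{thm:static}(i).
Since $P_0$ is self-adjoint and $\lambda^A$ is real and antisymmetric,
$P^A_\Sigma$ is self-adjoint. So $Q$ is skew-adjoint.

Put $Y=P_a-P_0\in I_4$. Then $Q\equiv[Y,P_0]$ lies in $I_4$, so
$Y^2\equiv Q^2\equiv0$. The identity $P_a^2=P_a$ gives $YP_0+P_0Y\equiv Y$, and
multiplying by $P_0$ on both sides gives $P_0YP_0\equiv0$. Therefore
\[
 e^QP_0e^{-Q}\equiv P_0+[Q,P_0]\equiv P_0+YP_0+P_0Y-2P_0YP_0\equiv P_a .
\]
The paths $e^{sQ}P_0e^{-sQ}$ and $P_{sa}$, $0\le s\le1$, are norm-continuous,
start at $P_0$, and differ from $P_0$ by compact operators. Thus
$e^Q\cH^-_\Sigma\approx_0P_a\cH$, and Theorem~\ref{thm:dynamic} completes the
proof.
\end{proof}

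\subsection{Proof of Lemmas~\ref{lem:H}--\ref{lem:HS} and
Theorem~\ref{thm:static}}\label{sec:static}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
(i) In the unweighted space $L^2$, the operator $D_a$ is self-adjoint on $H^1$.
Since $\beta$ anticommutes with $\alpha\cdot(-i\nabla+a)$, we have
$\|D_af\|_{L^2}\ge m\|f\|_{L^2}$. The unitary map $M^{1/2}:\cH\to L^2$
transforms $H_a$ into $M^{-1/2}D_aM^{-1/2}$. This is the inverse of the bounded
self-adjoint operator $M^{1/2}D_a^{-1}M^{1/2}$, whose norm is at most $2/m$.
The gauge identity is the product rule.

(ii) After multiplication by $\gamma^0$, equation \eqref{eq:dirac} reads
\[
 (i\partial_0-A_0)\psi=\sum_j\alpha^j(-i\partial_j+A_j)\psi+m\beta\psi .
\]
At the point $(t+\tau(\bx),\bx)$ the chain rule gives
\begin{align*}
 (i\partial_0-A_0)\psi&=(i\partial_t-\varphi)\psi_t,\\
 (-i\partial_j+A_j)\psi&=(-i\partial_j+a^A_j)\psi_t
   +(\partial_j\tau)(i\partial_t-\varphi)\psi_t .
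\end{align*}
Substitution yields $M(i\partial_t-\varphi)\psi_t=D_{a^A(t)}\psi_t$.

(iii) Let $\psi$ be a free solution as in Theorem~\ref{thm:ivp}. So is
$\psi(\cdot+se_0)$. By (ii), its data are $e^{-isD_0}\psi|_E$ on $E$ and
$e^{-isH_0}\psi|_{\Sigma_t}$ on $\Sigma_t$. Hence $U^0_{\Sigma_tE}$ intertwines
the two unitary groups, and thus also their spectral projectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The surface can be removed by a conjugation. As differential operators,
\[
 M(H_0-i\eta)=D_0+i\eta\,\alpha\cdot\nabla\tau-i\eta
 =e^{\eta\tau}(D_0-i\eta)e^{-\eta\tau}.
\]
Furthermore, $(D_0-i\eta)^{-1}=(D_0+i\eta)(-\nabla^2+\kappa^2)^{-1}$, and the
last factor has the kernel $e^{-\kappa r}/(4\pi r)$. So \eqref{eq:rho} is the
kernel of $e^{\eta\tau}(D_0-i\eta)^{-1}e^{-\eta\tau}M$.

Since $|\eta(\tau(\bx)-\tau(\by))|\le v\kappa r$, we have
$\|\rho_\eta\|\le(1+3\kappa r)\,e^{-2c\kappa r}r^{-2}$. This gives the first
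bound in \eqref{eq:bounds}. For $f\in C_c^\infty$, the function
$u=\int\rho_\eta(\cdot,\by)f(\by)\,d^3\by$ therefore lies in $L^2$, and it
solves $(H_0-i\eta)u=f$. Hence $u\in H^1$ and $u=R_0f$.

The second bound follows from the first and $\kappa\ge(m+|\eta|)/2$. With it,
\eqref{eq:P} and Fubini's theorem show that $p$ is the kernel of $P_0$ between
test functions with disjoint supports.

For the third bound, we pick out the $\alpha\cdot\bz$ term by a trace and use
$\kappa\le m+|\eta|$:
\[
 \frac1i\operatorname{tr}\Big[\frac{\alpha\cdot\bz}{r}\,\rho_\eta\,M(\by)^{-1}\Big]
 =\frac{1+\kappa r}{\pi r^2}\,e^{\eta(\tau(\bx)-\tau(\by))-\kappa r}
 \ge\frac{e^{-2(m+|\eta|)r}}{\pi r^2}.
\]
The integral of the right-hand side over $\eta$ is $e^{-2mr}/(\pi r^3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:HS}]
Let $x^j$ denote multiplication by the $j$-th coordinate. Then
\[
 K_w=i\sum_j[x^j,R_0]\,w_j,
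 \qquad\text{and we set}\qquad
 T_w:=M^{-1}\sum_j\alpha^j[w_j,R_0].
\]
Each commutator contributes a factor $O(r)$. By \eqref{eq:bounds}, both kernels
are thus bounded by $Ce^{-c\kappa r}/r$, and they vanish unless $\bx$ or $\by$
lies in $\supp w$. Consequently,
\begin{equation}\label{eq:KT}
 \|K_w\|_2^2+\|T_w\|_2^2
 \le C\int_{\R^3}\frac{e^{-2c\kappa r}}{r^2}\,d^3\bz\le\frac C\kappa .
\end{equation}
From $[H_0,x^j]=-iM^{-1}\alpha^j$ we get, for $f\in\cH$ and in the sense of
distributions,
\[
 (H_0-i\eta)K_wf=M^{-1}\sum_j\alpha^jR_0w_jf=B_wR_0f-T_wf .
\]
The right-hand side is in $L^2$, so $K_wf\in H^1$. Applying $R_0$ gives
$R_0B_wR_0=K_w+R_0T_w$. By the resolvent identity,
\[
 R_aB_wR_b=(1-R_aB_a)\,(K_w+R_0T_w)\,(1-B_bR_b).
\]
When the product is expanded, every term other than $K_w$ contains one factor
$K_w$ or $T_w$ and at least one resolvent. Both claims now follow from
\eqref{eq:KT} and $\|R_0\|,\|R_a\|,\|R_b\|\le2/\kappa\le2/m$.
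\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Put $w=a-b$. By \eqref{eq:P} and the resolvent identity,
\begin{equation}\label{eq:diff}
 P_a-P_b=\frac1{2\pi}\int R_aB_wR_b\,d\eta .
\end{equation}

(i) By \eqref{eq:bounds} and Fubini's theorem,
$\Delta_w=\frac1{2\pi}\int K_w\,d\eta$ in the weak sense. Lemma~\ref{lem:HS}
gives $\|P_a-P_b-\Delta_w\|_2\le C\int\kappa^{-3/2}d\eta<\infty$.

(ii) Suppose $w\ne0$. For each $\by$ in the nonempty open set where
$w(\by)\ne0$, the lower bound in \eqref{eq:bounds} yields
\[
 \int_{\R^3}|w(\by)\cdot\bz|^2\,\|p(\bx,\by)\|^2\,d^3\bx
 \ge\frac{|w(\by)|^2}{C}\int_0^1\frac{dr}{r^2}=\infty .
\]
Thus $\Delta_w\notin I_2$, and $P_a-P_b\notin I_2$ by (i). The converse is
trivial.

(iii) The integrand $Z$ in \eqref{eq:diff} satisfies
$\|Z\|\le C\|w\|_\infty\kappa^{-2}$. Hence
$\|Z\|_4\le\|Z\|^{1/2}\|Z\|_2^{1/2}\le C\kappa^{-5/4}$. Both bounds are
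integrable in $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dynamic}}\label{sec:dynamic}

\begin{proof}
\emph{Step 1: Temporal gauge.}
Choose $t_0<0$ such that $\Sigma_{t_0}$ can serve as $\Sigma_\inn$. For
$t\in[t_0,0]$ set
\[
 \omega(t):=\int_{t_0}^t\varphi(s)\,ds,\qquad
 b(t):=a^A(t)-\nabla\omega(t),\qquad
 U(t):=e^{i\omega(t)}U^A_{\Sigma_t\Sigma_{t_0}} .
\]
The field $b$ is smooth in $(t,\bx)$, has its spatial support in a fixed compact
set, and vanishes for $t$ near $t_0$. Abbreviate $H=H_{b(t)}$, $R=R_{b(t)}$ and
$P=P_{b(t)}$, and let a dot denote $\partial_t$.

For $f\in C_c^\infty$, Theorem~\ref{thm:ivp} shows that $f_t:=U(t)f$ is a $C^1$
function of $t$ with values in $H^1$. By Lemma~\ref{lem:H}(i) and (ii), it
solves $i\dot f_t=Hf_t$. By Lemma~\ref{lem:H}(i),
\[
 \Pi(t):=U(t)^*PU(t)
 =U^A_{\Sigma_{t_0}\Sigma_t}\,P_{a^A(t)}\,U^A_{\Sigma_t\Sigma_{t_0}} .
\]
Moreover, $\cV_\Sigma(A)=U^A_{\Sigma\Sigma_{t_0}}P_0\cH$ by
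Lemma~\ref{lem:H}(iii). We therefore have to show that $\Pi(0)$ and
$\Pi(t_0)=P_0$ differ by a Hilbert-Schmidt operator and have relative charge
zero.

\medskip\noindent
\emph{Step 2: The correction term.}
The resolvent is smooth in $t$ with respect to the operator norm, and
\[
 \dot R=-RB_{\dot b}R,\qquad
 \ddot R=-RB_{\ddot b}R-2RB_{\dot b}\dot R .
\]
The gap and Lemma~\ref{lem:HS} give, uniformly in $t$,
\[
 \|R\|\le C\kappa^{-1},\qquad\|\dot R\|\le C\kappa^{-2},\qquad
 \|\dot R\|_2+\|\ddot R\|_2\le C\kappa^{-1/2}.
\]
By \eqref{eq:P}, the projector $P$ is thus $C^1$ in norm, with
$\dot P=-\frac1{2\pi}\int\dot R\,d\eta$. Define
\[
 X:=\frac1{2\pi i}\int R\dot R\,d\eta,
 \qquad\text{so that}\qquad
 \dot X=\frac1{2\pi i}\int\big(\dot R^2+R\ddot R\big)\,d\eta .
\]
Both integrands have Hilbert-Schmidt norm at most $C\kappa^{-3/2}$. Hence $X$
is $C^1$ in norm, and $\|X\|_2+\|\dot X\|_2\le C$ uniformly in $t$.

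As quadratic forms on $H^1$,
\[
 [H,R\dot R]=-[H-i\eta,\,R^2B_{\dot b}R]=\dot R+R^2B_{\dot b}.
\]
The last term integrates to zero over $\eta$, because $R^2=-i\partial_\eta R$
and $\|R\|\to0$ as $|\eta|\to\infty$. This proves
\begin{equation}\label{eq:comm}
 \dot P+i[H,X]=0 .
\end{equation}

\medskip\noindent
\emph{Step 3: Integration in time.}
Let $f,g\in C_c^\infty$. From $[H,P]=0$ and \eqref{eq:comm} we obtain
\[
 \frac d{dt}\sk{f_t,(P+X)g_t}
 =\sk{f_t,(\dot P+\dot X+i[H,X])g_t}=\sk{f_t,\dot Xg_t}.
\]
Since $X(t_0)=0$ and $C_c^\infty$ is dense, it follows that
\begin{equation}\label{eq:evolution}
 \Pi(t)-P_0=\int_{t_0}^tU(s)^*\dot X(s)U(s)\,ds-U(t)^*X(t)U(t)
\end{equation}
in the weak sense. By Step~2, the right-hand side is a Hilbert-Schmidt operator.

The same differentiation without $X$ gives
$\frac d{dt}\sk{f,\Pi(t)g}=\sk{f_t,\dot Pg_t}$, and $\|\dot P\|\le C$. So $\Pi$
is a norm-continuous path of projectors with Hilbert-Schmidt differences, and
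its endpoints have relative charge zero.
\end{proof}

\end{document}
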